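# Conservativity of Type Theory over Higher-order Arithmetic via the Graph Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otten and van den Berg showed that the impredicative type theory λC+ is conservative over Higher-order Heyting Arithmetic (HAH). This holds for all formulas when logic is interpreted proof-irrelevantly, and for first-order formulas when it is interpreted proof-relevantly. We give a simpler proof of both results by taking sets of numbers as realizers. Application is then total, so propositions, sets and large types can be modelled in one way, with one definition for each type constructor. Moreover, every partial function on numbers has a realizer, so no logic of partial terms, oracles or ε-constants are needed. We also show that the truncation eliminator must be restricted to propositions for the theorem to hold.

## 1 Introduction

An arithmetical formula $A$ can be read as a type in two ways. The proof-relevant type $A^\circ$ keeps the witnesses of disjunctions and existential quantifiers, while the proof-irrelevant type $A^\bullet$ forgets them. Otten and van den Berg [11] determined what these readings prove in λC+, an extensional Calculus of Inductive Constructions with two impredicative universes.

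**Main Results.** We give a new proof of their theorem. Here $\Gamma_A$ declares the free variables of $A$.

**Theorem 1.**

1. *For every higher-order formula $A$: HAH proves $A$ iff λC+ derives $\Gamma_A\vdash a:A^\bullet$ for some $a$.*
2. *For every first-order formula $A$: HAH proves $A$ iff λC+ derives $\Gamma_A\vdash a:A^\circ$ for some $a$.*

*Part 2 does not extend to second-order formulas.*

One rule needs a correction. As printed in [11, Appendix A], a truncation can be eliminated into any type with at most one element. With that rule part 1 is false (Remark 11), and the model of [11] does not validate it. We therefore require the target type to lie in $\mathsf{Prop}$.

**Simplifications.** The proof in [11] uses Kleene's number realizers. It models the three sorts by subsingletons, partial equivalence relations (PERs) and assemblies, and moves the type constructors between these categories up to isomorphism. For part 2 it needs a choice function to be *computable*. To arrange this, it introduces a higher-order logic of partial terms, passes through five extensions of HAH, and rebuilds application relative to an oracle.

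We use the graph model $\mathcal P(\mathbb N)$ instead, which helps in two places.

- Application is total, so a true proposition can be the total relation on realizers. All types become PERs, the universes are literally included in one another, and we can interpret raw terms directly.
- Every sequence of realizers is represented by a realizer. So a choice function only has to *exist*, and one Heyting-valued model removes that assumption.

The same model of λC+ serves for both parts, and no recursion theory is used.

**Earlier Work.** Combining realizability with forcing goes back to Goodman [9] and Beeson [3]; see also [6, 7]. Our forcing conditions and the shape of our canonical realizers are those of van den Berg and van Slooten [4], also used in [11]. Section 6 follows the corresponding argument of [11]. The graph model is due to Plotkin and Scott [12], and our notion of validity is the usual one for PER semantics [2]. Our values pair an untyped realizer with a set-theoretic part, two ingredients also found in [13]. For the second part we use Aczel's trace encoding [1], which Lee and Werner [10] used to model cumulativity. No result of [11] is assumed.

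## 2 Higher-order Arithmetic

HAH is an intuitionistic theory with a sort for each $\mathcal P^n(\mathbb N)$, equality at each sort, and membership between consecutive sorts. It has the usual axioms for $0,\mathsf S,+,\times$, extensionality, and induction and comprehension for all formulas. A formula is *first-order* if it only uses sort $0$. We take $\bot$ to be $0=1$ and $\top$ to be $0=0$. Pairs of numbers are coded by the injective term $\pi(x,y):=(x+y)^2+x$.

By the usual coding, HAH can speak about any set obtained from $\mathbb N$ by finitely many products, list sets, power sets and subsets. On such sets it has inductive definitions and well-founded recursion.

**Removing Extensionality.** Let $\mathrm{HAH}^-$ be HAH without extensionality and without equality at positive sorts. We will use the following observation of Gandy [8] twice.

**Lemma 2.** *Suppose that $A$ only uses sorts $0$ and $1$, and equality only at sort $0$. If HAH proves $A$, then so does $\mathrm{HAH}^-$.*

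*Proof.* Let $\approx$ be equality at sort $0$, and at positive sorts put
$$X\approx Y:=\forall x\,\forall y\,(x\approx y\to(x\in X\leftrightarrow y\in Y)).$$
By induction on the sort, $\approx$ is symmetric and transitive. Translate formulas by replacing $=$ with $\approx$ and restricting all variables to objects with $x\approx x$. By induction, every translated formula respects $\approx$. This gives the equality rules. It also gives comprehension, because a set $X$ defined by a translated formula satisfies $X\approx X$.

For extensionality, suppose that $X\approx X$ and that $X,Y$ agree on all $z$ with $z\approx z$. If $x\approx y$, then $x\in X$ iff $y\in X$ iff $y\in Y$. So $X\approx Y$.

The arithmetical axioms translate to arithmetical axioms. Finally, $x\approx x$ always holds at sorts $0$ and $1$, so $A$ is equivalent to its translation. ∎

## 3 Type Theory

The theory λC+ has universes $\mathsf{Prop},\mathsf{Set}:\mathsf{Type}$, with inclusions $\mathsf{Prop}\subseteq\mathsf{Set}\subseteq\mathsf{Type}$. Both universes are closed under products over arbitrary types. The type constructors are the finite types $\mathbf n$, the natural numbers $\mathbb N$, $\Sigma$, $\Pi$, $\mathrm W$, equality, truncation and quotients. The theory has equality reflection, function extensionality and propositional extensionality. All eliminators except the one for truncation may target any sort. Appendix A lists the rules.

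## 4 Interpreting Higher-order Arithmetic in Type Theory

Sort $0$ is interpreted by $N_0:=\mathbb N$, with $+$ and $\times$ defined by recursion. Sort $n+1$ is interpreted by $N_{n+1}:=N_n\to\mathsf{Prop}$. For $A,B:\mathsf{Set}$, put $A+B:=\Sigma(i:\mathbf 2)\,\mathsf{ind}^{\mathbf 2}\,A\,B\,i$.

The type $A^\circ$ is obtained by reading equations as equality types, $x\in X$ as $X\,x$, and $\land,\lor,\to,\exists,\forall$ as $\times,+,\to,\Sigma,\Pi$. The type $A^\bullet$ is obtained in the same way, except that atomic formulas, disjunctions and existential formulas are truncated. So we always have $A^\bullet:\mathsf{Prop}$.

**Proposition 3.** *Both left-to-right implications of Theorem 1 hold.*

*Proof.* For $\bullet$, the logical rules follow from the introduction and elimination rules. The arithmetical axioms follow from the eliminator of $\mathbb N$. So does ex falso, by transport in a family with values $\top^\bullet$ at $0$ and $A^\bullet$ at $1$. Comprehension for $P$ is witnessed by $\lambda z\,P^\bullet$. Extensionality follows from function extensionality and propositional extensionality.

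For $\circ$, Lemma 2 gives a proof of $A$ in $\mathrm{HAH}^-$. Interpret this theory as for $\circ$, with two changes that do not affect first-order formulas. Use $\mathsf{Set}$ instead of $\mathsf{Prop}$ in the types $N_{n+1}$, and read $\exists x\,B$ at a positive sort $n$ as
$$\Pi(Z:\mathsf{Set})\,((\Pi(x:N_n)\,(B\to Z))\to Z).$$
Every formula now becomes a type in $\mathsf{Set}$. The logical rules, arithmetic and comprehension follow as before. ∎

## 5 Interpreting Type Theory in Higher-order Arithmetic

We work in HAH. Inductions on terms, formulas, derivations and levels take place in the metatheory.

### 5.1 Values

**The Graph Model.** Let $D:=\mathcal P(\mathbb N)$, let $\bar i:=\{i\}$, and let $e_k$ be the finite set with binary code $k$. A map $\varphi:D^r\to D$ is *continuous* if $\varphi(a_1,\dots,a_r)$ is the union of all $\varphi(e_{k_1},\dots,e_{k_r})$ with $e_{k_i}\subseteq a_i$. Define
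$$a\cdot b:=\{m\mid\exists k\,(e_k\subseteq b\land\pi(k,m)\in a)\},\qquad \lambda a.\,\varphi(a):=\{\pi(k,m)\mid m\in\varphi(e_k)\}.$$
For continuous $\varphi$, these definitions give $(\lambda a.\,\varphi(a))\cdot b=\varphi(b)$.

Constants, projections and application are continuous, and continuous maps are closed under composition, unions and $\lambda$. In each case the map is monotone, and a number enters the output because of finitely many numbers in the input. A continuous $\varphi$ has the fixed point $v\cdot v$, where $v:=\lambda a.\,\varphi(a\cdot a)$. This fixed point is continuous in any further arguments of $\varphi$.

**Codes and Tables.** Elements of large types carry more information than a realizer. Writing $X^*$ for the set of finite lists over $X$, we define
$$V_0:=D\times\{\emptyset\},\qquad V_{n+1}:=D\times\mathcal P(V_n^*).$$
We identify $D$ with $V_0$. The inclusion $V_0\subseteq V_1$ induces injections $V_n\to V_{n+1}$, which we also treat as inclusions. A *value* is an element $x=(\mathrm{cd}\,x,\mathrm{tb}\,x)$ of some $V_n$. We call its components its *code* and its *table*. Statements about values are schemes in the level $n$.

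For values $x,y$, a set $X\subseteq V_n$ and a function $F:V_n\to V_m$, define
$$\begin{aligned}
x\cdot y&:=(\mathrm{cd}\,x\cdot\mathrm{cd}\,y,\ \{s\mid y{::}s\in\mathrm{tb}\,x\}),\\
\Lambda_{y\in X}F(y)&:=(\lambda a.\,\mathrm{cd}\,F(a),\ \{y{::}s\mid y\in X,\ s\in\mathrm{tb}\,F(y)\}).
\end{aligned}$$
Here $y{::}s$ is the list with head $y$ and tail $s$. If $x\in V_n$, then $x\cdot y\in V_n$ for every $y$.

For $I\subseteq\mathbb N$ and any $u:I\to V_n$, define the *tuple*
$$\langle u(i)\rangle_{i\in I}:=\Lambda_{y\in\{\bar i\,\mid\, i\in I\}}\ \bigcup_{i\in I\cap\mathrm{cd}\,y}u(i),$$
where the union is taken in both components. Pairs $\langle x,y\rangle$ are tuples with $I=\{0,1\}$. We write $p_0:=p\cdot\bar0$ and $p_1:=p\cdot\bar1$. A tuple of elements of $D$ lies in $D$.

A value is *supported on* $X$ if every list in its table has a head in $X$. For example, $\Lambda_{y\in X}F(y)$ is supported on $X$. A function of values is *tracked* if the code of its output is a continuous function of the codes of its inputs.

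**Lemma 4.** *Tracked functions are closed under application, tupling and $\Lambda$, where $X$ may depend arbitrarily on the parameters. If $F$ is tracked and $x\in X$, then*
$$(\Lambda_{y\in X}F(y))\cdot x=F(x).\tag{$\beta$}$$
*The codes of the two sides agree for every $x$. In particular, $\langle u(i)\rangle_{i\in I}\cdot\bar k=u(k)$ for $k\in I$.*

*Proof.* On codes, these are the properties of the graph model above. For tuples, note that $(a,\vec b)\mapsto\bigcup_{i\in I\cap a}\varphi_i(\vec b)$ is continuous when every $\varphi_i$ is. On tables, $(\beta)$ holds by definition. ∎

### 5.2 Modelling Type Constructors

We identify a relation $A$ on $V_n$ with the value whose code is $\emptyset$ and whose table consists of the related pairs, as lists of length two. Conversely, any value determines a relation through its lists of length two. We write $x\sim_Ay$ for the relation and put $\operatorname{dom}A:=\{x\mid x\sim_Ax\}$. We call $A$ *inhabited* if $\operatorname{dom}A$ is, and abbreviate $\Lambda_{x\in\operatorname{dom}A}$ to $\Lambda_{x\in A}$.

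- A *type* is a PER, that is, a symmetric and transitive relation, on some $V_n$.
- A *small type* is a PER on $D$.
- A *proposition* is a relation $\lceil\varphi\rceil:=\{(a,b)\in D\times D\mid\varphi\}$ for a truth value $\varphi$. Equivalently, it is a small type that equals $D\times D$ if it is inhabited.

A *family* over a type $A$ assigns a type $B(x)$ to each $x\in\operatorname{dom}A$, such that $x\sim_Ax'$ implies $B(x)=B(x')$. We define the four main constructors as follows.

- $f\sim_{\Pi(A,B)}g$ iff $f,g$ are supported on $\operatorname{dom}A$, and $x\sim_Ax'$ implies $f\cdot x\sim_{B(x)}g\cdot x'$.
- $p\sim_{\Sigma(A,B)}q$ iff $p,q$ are supported on $\{\bar0,\bar1\}$, $p_0\sim_Aq_0$, and $p_1\sim_{B(p_0)}q_1$.
- $\mathrm W(A,B)$ is the least PER $Z$ with $\Phi(Z)\subseteq Z$, where $\Phi(Z):=\Sigma(A,\,x\mapsto\Pi(B(x),Z))$.
- $A/R$ is the least PER that contains $A$ and relates $x,y\in\operatorname{dom}A$ whenever $R(x,y)$ is inhabited.

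These definitions also make sense for arbitrary relations $A$, $B(x)$ and $R(x,y)$. If $A$ is a relation on $V_n$ and all $B(x)$ are relations on $V_{n+1}$, then the support conditions make $\Pi(A,B)$ and $\Sigma(A,B)$ relations on $V_{n+1}$. So if $A$ and all $B(x)$ are relations on $V_n$, then $\Phi$ is a monotone operator on the relations on $V_{n+1}$, and $\mathrm W(A,B)$ exists as an intersection. Raising $n$ does not change any of these relations.

**Lemma 5.** *Let $B$ be a family over a type $A$.*

1. *All four constructions give types. Moreover, $W:=\mathrm W(A,B)$ satisfies $\Phi(W)=W$, and $\operatorname{dom}(A/R)=\operatorname{dom}A$.*
2. *$\Pi(A,B)$ is small if all $B(x)$ are. $\Sigma(A,B)$ is small if $A$ and all $B(x)$ are. $W$ and $A/R$ are small if $A$ is.*
3. *The same holds with propositions in place of small types. A product of propositions is inhabited iff all its factors are.*

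*Proof.* (1) Symmetry and transitivity pass to $\Pi$ and $\Sigma$ because $B$ respects $\sim_A$. So $\Phi$ is a monotone operator on PERs, and $W$ is its least fixed point. All claims about quotients, including those in (2) and (3), follow from $A\subseteq A/R\subseteq\operatorname{dom}A\times\operatorname{dom}A$.

(2) If $f$ is supported on $X$ and $f\cdot x\in D$ for all $x\in X$, then the table of $f$ is empty. This proves the claims for $\Pi$ and $\Sigma$. For small $A$ it follows that $\Phi(D\times D)\subseteq D\times D$, so $W$ is small.

(3) An element $f\in D$ is supported on every set, and $f\cdot x\in D$ for every value $x$. So $\Pi(A,B)=D\times D$ if all $B(x)$ are inhabited propositions. Conversely, an element of $\Pi(A,B)$ gives elements of all $B(x)$. Likewise, if a $\Sigma$-type of propositions is inhabited, then $A$ and all $B(x)$ equal $D\times D$, and hence so does the $\Sigma$-type.

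Now let $A$ be a proposition, and let $Z:=\lceil D\times D\subseteq W\rceil$ be the largest proposition contained in $W$. Then $\Phi(Z)$ is a proposition contained in $\Phi(W)=W$. So $\Phi(Z)\subseteq Z$, and therefore $W=Z$. ∎

### 5.3 Interpretation

**Terms.** We define a value $[\![t]\!]\rho$ for every raw term $t$ and every assignment $\rho$ of values to its variables. The recursion on $t$ also computes a level for $[\![t]\!]\rho$ from the levels of $\rho$, so each $[\![t]\!]$ is definable in HAH.

Variables are interpreted by $\rho$, and $\Sigma,\Pi,\mathrm W,/$ by the constructions above. The terms $\mathsf{Prop},\mathsf{Set},\mathbf n,\mathbb N$ denote the equality relations on, respectively, the propositions, the small types, $\{\bar i\mid i<n\}$ and $\{\bar i\mid i\in\mathbb N\}$. In the remaining clauses, subterms on the right stand for their values.
$$\begin{aligned}
a=_Aa'&\mapsto\lceil a\sim_Aa'\rceil, & \|A\|&\mapsto\lceil A\text{ is inhabited}\rceil,\\
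\lambda(x:A)\,b&\mapsto\Lambda_{x\in A}\,b(x), & f\,a&\mapsto f\cdot a,\\
k_{\mathbf n}&\mapsto\bar k, & \mathsf{ind}^{\mathbf n}\,\vec c&\mapsto\langle\vec c\,\rangle,\\
0\mapsto\bar0,\quad\mathsf S\,a&\mapsto\langle\overline{i+1}\rangle_{i\in\mathbb N}\cdot a, & \mathsf{ind}^{\mathbb N}\,c\,f&\mapsto\langle u(i)\rangle_{i\in\mathbb N},\\
\langle a,b\rangle&\mapsto\langle a,b\rangle, & \mathsf{ind}^\Sigma f&\mapsto\Lambda_{p\in\Sigma(A,B)}\,f\cdot p_0\cdot p_1,\\
\mathsf{tree}\,a\,d&\mapsto\langle a,d\rangle, & \mathsf{ind}^{\mathrm W}f&\mapsto\Lambda_{w\in\mathrm W(A,B)}\,E(w),\\
[a]_R&\mapsto a, & \mathsf{ind}^{/}f\,h&\mapsto f,\\
\mathsf{refl}\,a&\mapsto\emptyset, & \mathsf{ind}^=f&\mapsto\Lambda_{x\in A}\Lambda_{x'\in A}\Lambda_{e\in\lceil x\sim_Ax'\rceil}\,f\cdot x.
\end{aligned}$$
The terms $|a|$, $\mathsf{ind}^{\|\cdot\|}f\,h$, $\mathsf{ax}_/$ and $\mathsf{propext}$ also denote $\emptyset\in D$. The sequence $u$ is given by $u(0):=c$ and $u(i+1):=f\cdot\bar i\cdot u(i)$.

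It remains to define $E$. The *children* of a value $w$ are the values $w_1\cdot y$ with $y\in\operatorname{dom}B(w_0)$. Inductively, $w$ is *well-founded* if all its children are. For well-founded $w$ we want
$$E(w)=f\cdot w_0\cdot w_1\cdot\Lambda_{y\in B(w_0)}E(w_1\cdot y).\tag{$*$}$$
Take the fixed point $r\in D$ with $r=\lambda w.\,\mathrm{cd}f\cdot w_0\cdot w_1\cdot(\lambda y.\,r\cdot(w_1\cdot y))$, and put $\mathrm{cd}\,E(w):=r\cdot\mathrm{cd}\,w$ for all $w$. Then the codes in $(*)$ agree. With the codes fixed, $(*)$ defines a table $T(w)$ for well-founded $w$ by recursion, at the level of $f$. For arbitrary $w$, put $\mathrm{tb}\,E(w):=\{s\mid w\text{ is well-founded and }s\in T(w)\}$.

**Lemma 6.** *Every $[\![t]\!]$ is tracked, and $[\![t[a/x]]\!]\rho=[\![t]\!](\rho,x\mapsto[\![a]\!]\rho)$.*

*Proof.* Both claims follow by induction on $t$. For the first, the type constructors have constant code $\emptyset$, each $u(i)$ is tracked by induction on $i$, and $E$ is tracked by construction. Lemma 4 covers the rest. For the second, each clause depends only on the interpretations of the subterms. ∎

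So $(\beta)$ applies to all abstractions above.

**Judgements.** Write $\rho\sim_\Gamma\rho'$ if $\rho(x)\sim_{[\![A]\!]\rho}\rho'(x)$ for every $x:A$ in $\Gamma$. We call $\Gamma\vdash a\equiv a':A$ *valid* if $\Gamma$ is valid and, whenever $\rho\sim_\Gamma\rho'$,
$$[\![A]\!]\rho=[\![A]\!]\rho'\text{ is a type}\qquad\text{and}\qquad[\![a]\!]\rho\sim_{[\![A]\!]\rho}[\![a']\!]\rho'.$$
If $A$ is $\mathsf{Type}$, we ask instead that $[\![a]\!]\rho=[\![a']\!]\rho'$ is a type. We read $a:A$ as $a\equiv a:A$. A context is valid if, for each declaration $x:A$, the judgement $A:\mathsf{Type}$ is valid over the earlier declarations.

**Theorem 7 (soundness).** *For every derivable judgement of λC+, HAH proves that it is valid.*

*Proof.* We use induction on the derivation. For valid $\Gamma$, the relation $\sim_\Gamma$ is symmetric and transitive. The rules for variables, weakening, conversion, symmetry and transitivity follow. The universe axioms and cumulativity hold by definition, and the formation rules follow from Lemma 5.

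Each remaining typing rule is a special case of its congruence rule. There the induction hypothesis and Lemma 6 give unprimed data at $\rho$ and primed data at $\rho'$. Corresponding types and families are equal, corresponding terms are related, and we must relate the results. For a computation rule it then suffices to compare the two sides at a single $\rho$. Unless mentioned below, they are equal by $(\beta)$. We write $C$ for the family into which we eliminate.

*Products.* Elimination is the definition of $\Pi$. Introduction and the $\eta$-rule follow from $(\beta)$, since abstractions have the required support.

*Finite types and numbers.* The introduction rules are immediate. The eliminators are tuples with related entries. For $\mathbb N$, we get $u(i)\sim_{C(\bar i)}u'(i)$ by induction on $i$.

*Sums.* Introduction follows from $(\beta)$. If $p\sim p'$, then $f\cdot p_0\cdot p_1$ and $f'\cdot p'_0\cdot p'_1$ are related in $C(\langle p_0,p_1\rangle)$. This type is $C(p)$, because $p\sim\langle p_0,p_1\rangle$.

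*Equality.* The proposition $\lceil x\sim_Ax'\rceil$ is inhabited iff $x\sim_Ax'$, which gives introduction and reflection. If $e$ inhabits it, then $C(x,x',e)=C(x,x,\emptyset)$, which gives elimination.

*Truncation and axioms.* The terms $|a|$, $\mathsf{ind}^{\|\cdot\|}f\,h$, $\mathsf{ax}_/$ and $\mathsf{propext}$ have propositions as their types, so we only need these to be inhabited. For $|a|$ and $\mathsf{ax}_/$ this holds by definition. For $\mathsf{propext}$, two propositions are equal if each is inhabited when the other is. For the eliminator, if $t$ inhabits $\|A\|$, then there is some $x\in\operatorname{dom}A$, and $f\cdot x$ inhabits $C(\emptyset)=C(t)$. The computation rule holds because all elements of a proposition are related.

*Quotients.* Introduction holds because $A\subseteq A/R$. For elimination, consider the pairs $x\sim_{A/R}y$ with $f\cdot x\sim_{C(x)}f\cdot y$. They form a PER, which contains the generators of $A/R$ by the types of $f$ and $h$. So $x\sim_{A/R}y$ implies $f\cdot x\sim f\cdot y\sim f'\cdot y$. The support condition holds since $\operatorname{dom}(A/R)=\operatorname{dom}A$.

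*Trees.* Introduction is the inclusion $\Phi(W)\subseteq W$. The restriction of $W$ to well-founded values is a PER closed under $\Phi$, so $(*)$ holds on all of $\operatorname{dom}W$. Together with Lemma 4 this gives the computation rule.

For elimination, let $Z$ be the PER of those $w\sim_Ww'$ for which $E(w),E(w'),E'(w),E'(w')$ all lie in one class of $C(w)$. Suppose that $w\sim_{\Phi(Z)}w'$. Then the abstractions in the four corresponding instances of $(*)$ are related in $\Pi(B(w_0),\,y\mapsto C(w_1\cdot y))$. As $f\sim f'$, the four results are related in $C(\langle w_0,w_1\rangle)=C(w)$. Hence $\Phi(Z)\subseteq Z$, and so $Z=W$. ∎

## 6 Proof-irrelevant Conservativity

Let $P_n:=[\![N_n]\!]$. We define maps $\delta:\operatorname{dom}P_n\to\mathcal P^n(\mathbb N)$ by $\delta(\bar i):=i$ and, for $f\in\operatorname{dom}P_{n+1}$,
$$\delta(f):=\{\delta(x)\mid x\in\operatorname{dom}P_n\text{ and }f\cdot x\text{ is inhabited}\}.$$

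**Theorem 8.** *HAH proves that each $\delta$ is surjective. For every formula $A$, it proves that if $\rho\sim_{\Gamma_A}\rho$, then $[\![A^\bullet]\!]\rho$ is inhabited iff $A$ holds at $\delta\circ\rho$.*

*Proof.* We first show by induction on $n$ that $\delta$ is surjective and that $x\sim_{P_n}y$ iff $\delta(x)=\delta(y)$. This is clear for $n=0$. Assume it for $n$. Since every $f\in\operatorname{dom}P_{n+1}$ respects $\sim_{P_n}$, we have
$$\delta(x)\in\delta(f)\quad\text{iff}\quad f\cdot x\text{ is inhabited}.$$
A proposition is determined by whether it is inhabited, so $f\sim g$ iff $\delta(f)=\delta(g)$. A set $X$ is the image of $\Lambda_{x\in P_n}\lceil x\in\operatorname{dom}P_n\land\delta(x)\in X\rceil$.

Now we use induction on $A$. An arithmetical term with value $i$ denotes $\bar i$, by the recursion equations for $+$ and $\times$. So the equivalences above cover the atomic formulas. Lemma 5(3) covers $\to$ and $\forall$. For $\land,\lor,\exists$, note that $\Sigma(X,Y)$ is inhabited iff $Y(x)$ is inhabited for some $x\in\operatorname{dom}X$, and that a type is inhabited iff its truncation is. ∎

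**Corollary 9 (proof-irrelevant conservativity).** *If $\Gamma_A\vdash a:A^\bullet$ is derivable, then HAH proves $A$.*

*Proof.* By surjectivity, any assignment to the free variables of $A$ has the form $\delta\circ\rho$. The type $[\![A^\bullet]\!]\rho$ is inhabited by Theorem 7, so $A$ holds by Theorem 8. ∎

## 7 Proof-relevant Conservativity

We first show that the restriction to first-order formulas is needed. Let $L$ be the second-order sentence $\forall X\,(0\in X\lor\neg\,0\in X)$. It is true in the standard classical model, so HAH does not prove $\neg L$. The following is a form of the known conflict between an impredicative $\mathsf{Set}$ and excluded middle; compare [5] and the cardinality argument recalled in [11, Section 5.1].

**Proposition 10.** *The type $(\neg L)^\circ$ has a term in λC+.*

*Proof.* Applying a term of $L^\circ$ to constant predicates gives $\chi:\mathsf{Prop}\to\mathbf2$ with $\chi\,P=0\leftrightarrow P$. Let $U:=\Sigma(X:\mathsf{Set})\,X$ and $T:=U\to\mathbf2$. By impredicativity $T:\mathsf{Set}$, so we can define $\iota:T\to U$ by $\iota\,g:=\langle T,g\rangle$. This map is injective, by reflection and the second projection. Put
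$$h:=\lambda(u:U)\,\chi\,(\Pi(g:T)\,(u=\iota\,g\to g\,u=1)).$$
Then $h\,(\iota\,h)=0$ iff $h\,(\iota\,h)=1$, which is absurd. ∎

**Remark 11.** For $P:\mathsf{Prop}$, the type $P+\neg P$ has at most one element. If truncations could be eliminated into all such types, then $L^\bullet$ would also give the map $\chi$. So $(\neg L)^\bullet$ would have a term, contradicting Theorem 1(1).

### 7.1 Realizers from a Choice Function

Let $R(z,y)$ be a first-order formula with no other free variables. For $G\subseteq\mathbb N$, write $G(z,y)$ for $\pi(z,y)\in G$. We call $G$ a *choice function for $R$* if, for all $z,y,y'$,
$$G(z,y)\to R(z,y),\qquad G(z,y)\land G(z,y')\to y=y',\qquad R(z,y)\to\exists v\,G(z,v).$$
For first-order $B$, we write $[\![B^\circ]\!]$ for the value of $B^\circ$ when each free variable $x$ is assigned $\bar x$.

**Theorem 12.** *For every first-order $A$ there is a first-order $R$ such that HAH proves: if $R$ has a choice function, then $[\![A^\circ]\!]$ is inhabited iff $A$.*

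*Proof.* We treat a disjunction as a formula $\exists y\,B(y)$ in which $y$ ranges over $\{0,1\}$ and $B(y)$ is the corresponding disjunct. This matches the definition of $+$. List the existential subformulas of $A$ as $\exists y\,B_i(\vec x,y)$. Let $[i,\vec x]$ code $i$ and the free variables $\vec x$ by iterating $\pi$, and put
$$R(z,y):=\bigvee_i\exists\vec x\,(z=[i,\vec x]\land B_i(\vec x,y)).$$
Let $G$ be a choice function for $R$. For each subformula $B$ of $A$ we define $r_B\in D$, depending on the free variables of $B$:
$$r_{a=b}:=\emptyset,\qquad r_{B\land C}:=\langle r_B,r_C\rangle,\qquad r_{B\to C}:=\lambda a.\,r_C,\qquad r_{\forall y\,B}:=\langle r_{B(y)}\rangle_{y\in\mathbb N},$$
$$r_{\exists y\,B_i}:=\bigcup\{\langle\bar y,r_{B_i(\vec x,y)}\rangle\mid G([i,\vec x],y)\}.$$
These sets exist by comprehension, whether or not the formulas are true. We show by induction on $B$ that

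- (a) if $[\![B^\circ]\!]$ is inhabited, then $B$ holds;
- (b) if $B$ holds, then $r_B\in\operatorname{dom}[\![B^\circ]\!]$.

For equations this holds by definition. For $\land$ and $\forall$ it follows componentwise, using Lemma 4.

Consider $B\to C$. If $f$ inhabits its type and $B$ holds, then $f\cdot r_B$ inhabits $[\![C^\circ]\!]$, so $C$ holds. Conversely, suppose that $B\to C$ holds and that $x\sim x'$ in $[\![B^\circ]\!]$. Then $B$ holds, hence so does $C$. So $r_{B\to C}$ sends both $x$ and $x'$ to $r_C\in\operatorname{dom}[\![C^\circ]\!]$.

Consider $\exists y\,B_i$. If $p$ inhabits its type, then $p_0=\bar y$ for some $y$, and $p_1$ inhabits $[\![B_i(\vec x,y)^\circ]\!]$. This gives (a). If the formula holds, then exactly one $y$ satisfies $G([i,\vec x],y)$, and $B_i(\vec x,y)$ holds for this $y$. So the union is the single pair $\langle\bar y,r_{B_i(\vec x,y)}\rangle$, which gives (b). ∎

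### 7.2 Removing the Choice Function

**Proposition 13.** *Let $R$ and $A$ be first-order. If HAH proves "if $R$ has a choice function, then $A$", then HAH proves $A$.*

*Proof.* By Lemma 2, the implication is provable in $\mathrm{HAH}^-$. Inside HAH we build a Heyting-valued model of $\mathrm{HAH}^-$ in which its hypothesis holds.

*Truth values.* Let $\mathbb P$ consist of the coded finite sets of numbers $\pi(z,y)$ with $R(z,y)$ that contain at most one $y$ for each $z$. The upward closed subsets of $(\mathbb P,\subseteq)$ form a complete Heyting algebra. On it, define
$$jU:=\{p\in\mathbb P\mid\forall q\supseteq p\ \exists r\supseteq q\ (r\in U)\},$$
where $q$ and $r$ range over $\mathbb P$. Then $U\subseteq jU=jjU$ and $j(U\cap U')=jU\cap jU'$. So the fixed points of $j$ form a complete Heyting algebra $H$, with the same meets and implication, and with joins $j(\bigcup_iU_i)$.

For a truth value $\varphi$, the set $\hat\varphi:=\{p\in\mathbb P\mid\varphi\}$ lies in $H$. The map $\varphi\mapsto\hat\varphi$ preserves implication and all meets and joins. Since $\emptyset\in\mathbb P$, we have $\hat\varphi=\mathbb P$ iff $\varphi$.

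*The model.* Let sort $n$ range over $M_n$, where $M_0:=\mathbb N$ and $M_{n+1}$ is the set of all functions $M_n\to H$. Give $a=b$ the value $\widehat{a=b}$, give $x\in X$ the value $X(x)$, and interpret the logic by the operations of $H$. Then intuitionistic logic is sound, and every first-order formula $B$ has value $\hat B$. Comprehension for $P$ is witnessed by the function sending $z$ to the value of $P(z)$. Induction holds because, by induction on $k$, the value of its hypothesis is contained in the value of $P(k)$. So every theorem of $\mathrm{HAH}^-$ has value $\mathbb P$.

*The choice function.* Define $G\in M_1$ by $G(m):=j\{p\mid m\in p\}$. By the definition of $\mathbb P$,
$$\{p\mid\pi(z,y)\in p\}\subseteq\widehat{R(z,y)},\qquad\{p\mid\pi(z,y)\in p\}\cap\{p\mid\pi(z,y')\in p\}\subseteq\widehat{y=y'}.$$
Applying $j$ gives the first two requirements on a choice function. For the third, suppose $R(z,y)$. We can decide whether a given $q\in\mathbb P$ contains some $\pi(z,v)$, and if it does not, we can add $\pi(z,y)$. So $\exists v\,G(z,v)$ has value $\mathbb P$.

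Thus the hypothesis of the implication has value $\mathbb P$. Hence $\hat A=\mathbb P$, and $A$ holds. ∎

**Corollary 14 (proof-relevant conservativity).** *If $A$ is first-order and $\Gamma_A\vdash a:A^\circ$ is derivable, then HAH proves $A$.*

*Proof.* By Theorem 7, HAH proves that $[\![A^\circ]\!]$ is inhabited. By Theorem 12, it proves that $A$ holds if $R$ has a choice function. Now apply Proposition 13. ∎

Propositions 3 and 10 and Corollaries 9 and 14 together prove Theorem 1.

## 8 Conclusion and Future Work

Both conservativity results come from one PER model, and they pass to every subsystem of λC+. Number realizers and oracles are natural for Goodman's theorem, where the base theory only has numbers. Over HAH, comprehension supplies the realizers directly. We leave open whether the proof-relevant result survives the unrestricted truncation eliminator, for which the proof-irrelevant result fails.

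## References

1. P. Aczel. On relating type theories and set theories. *TYPES '98*, LNCS 1657, 1–18, 1999.
2. S. Allen. A non-type-theoretic definition of Martin-Löf's types. *LICS*, 1987.
3. M. Beeson. Goodman's theorem and beyond. *Pacific J. Math.* 84, 1979.
4. B. van den Berg and L. van Slooten. Arithmetical conservation results. *Indag. Math.* 29, 2018. arXiv:1706.05901.
5. L. Chicli, L. Pottier and C. Simpson. Mathematical quotients and quotient types in Coq. *TYPES 2002*, LNCS 2646, 2003.
6. T. Coquand. About Goodman's theorem. *Ann. Pure Appl. Logic* 164, 2013.
7. E. Frittaion. On Goodman realizability. arXiv:1801.04968, 2018.
8. R. Gandy. On the axiom of extensionality, Part I. *J. Symbolic Logic* 21, 1956.
9. N. Goodman. Relativized realizability in intuitionistic arithmetic of all finite types. *J. Symbolic Logic* 43, 1978.
10. G. Lee and B. Werner. Proof-irrelevant model of CC with predicative induction and judgmental equality. *Log. Methods Comput. Sci.* 7(4), 2011.
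11. D. Otten and B. van den Berg. Conservativity of type theory over higher-order arithmetic. *CSL 2024*, LIPIcs 288, 44:1–44:23. Our comments refer to the August 2023 version, arXiv:2308.15288.
12. D. Scott. Data types as lattices. *SIAM J. Comput.* 5, 1976.
13. M. Stefanova and H. Geuvers. A simple model construction for the Calculus of Constructions. *TYPES '95*, LNCS 1158, 1996.

## A Type Theory

**Conventions.** Every rule, including each computation rule, has as premises that its constituents are well-formed and have the indicated types. An eliminator is annotated with its target family $C$, including the declarations of the variables of $C$. We suppress this annotation.

**General Rules.** We have the rules for variables, weakening and conversion, and $\equiv$ is a congruence. We have $\mathsf{Prop}:\mathsf{Type}$ and $\mathsf{Set}:\mathsf{Type}$. From $A:\mathsf{Prop}$ we infer $A:\mathsf{Set}$, and from $A:\mathsf{Set}$ we infer $A:\mathsf{Type}$. Reflection infers $a\equiv a':A$ from $p:a=_Aa'$. There is a constant
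$$\mathsf{propext}:\Pi(P,P':\mathsf{Prop})\,((P\leftrightarrow P')\to P=P').$$

**Formation.** Let $s$ be $\mathsf{Prop}$, $\mathsf{Set}$ or $\mathsf{Type}$. Constituents whose sort is not specified may have any sort.

- $\mathbf n:\mathsf{Set}$, $\ \mathbb N:\mathsf{Set}$, $\ (a=_Aa'):\mathsf{Prop}$, and $\|A\|:\mathsf{Prop}$.
- $\Pi(x:A)\,B[x]:s$ if $B[x]:s$.
- $\Sigma(x:A)\,B[x]:s$ if $A:s$ and $B[x]:s$.
- $\mathrm W(x:A)\,B[x]:s$ and $A/R:s$ if $A:s$. Here $R[x,x']$ is a type for $x,x':A$.

**Products.** We have abstraction $\lambda(x:A)\,b$, application and the $\beta$-rule. We also include the $\eta$-rule, so that reflection gives the function extensionality assumed in [11].

**Inductive Types.** For each type $T$ below and each family $C[t]$ over $t:T$, the eliminator applied to the listed data has type $\Pi(t:T)\,C[t]$.

- **Finite types.** The elements of $\mathbf n$ are $k_{\mathbf n}$ for $k<n$. The data are $c_k:C[k_{\mathbf n}]$, and $\mathsf{ind}^{\mathbf n}\,\vec c\,k_{\mathbf n}\equiv c_k$.
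- **Numbers.** The constructors are $0$ and $\mathsf S$. The data are $c:C[0]$ and $f:\Pi(x:\mathbb N)\,(C[x]\to C[\mathsf S\,x])$. We have $\mathsf{ind}^{\mathbb N}c\,f\,0\equiv c$ and $\mathsf{ind}^{\mathbb N}c\,f\,(\mathsf S\,a)\equiv f\,a\,(\mathsf{ind}^{\mathbb N}c\,f\,a)$.
- **Sums.** The constructor is $\langle a,b\rangle$ for $a:A$ and $b:B[a]$. The datum is $f:\Pi(x:A)\,\Pi(y:B[x])\,C[\langle x,y\rangle]$, and $\mathsf{ind}^\Sigma f\,\langle a,b\rangle\equiv f\,a\,b$.
- **Trees.** The constructor is $\mathsf{tree}\,a\,d$ for $a:A$ and $d:B[a]\to T$. The datum is
$$f:\Pi(x:A)\,\Pi(d:B[x]\to T)\,((\Pi(y:B[x])\,C[d\,y])\to C[\mathsf{tree}\,x\,d]),$$
and $\mathsf{ind}^{\mathrm W}f\,(\mathsf{tree}\,a\,d)\equiv f\,a\,d\,(\lambda(y:B[a])\,\mathsf{ind}^{\mathrm W}f\,(d\,y))$.
- **Quotients.** We have $[a]_R:A/R$ for $a:A$, and $\mathsf{ax}_/:\Pi(x,x':A)\,(R[x,x']\to[x]_R=[x']_R)$. The data are $f:\Pi(x:A)\,C[[x]_R]$ and $h:\Pi(x,x':A)\,(R[x,x']\to f\,x=f\,x')$. By reflection, no transport is needed in this equation. We have $\mathsf{ind}^/f\,h\,[a]_R\equiv f\,a$.
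- **Truncation.** The constructor is $|a|$ for $a:A$. Here we require $C[t]:\mathsf{Prop}$. The data are $f:\Pi(x:A)\,C[|x|]$ and a proof $h$ that each $C[t]$ has at most one element. We have $\mathsf{ind}^{\|\cdot\|}f\,h\,|a|\equiv f\,a$.

**Equality.** We have $\mathsf{refl}\,a:a=_Aa$. From $f:\Pi(x:A)\,C[x,x,\mathsf{refl}\,x]$ we get
$$\mathsf{ind}^=f:\Pi(x,x':A)\,\Pi(e:x=_Ax')\,C[x,x',e],$$
and $\mathsf{ind}^=f\,a\,a\,(\mathsf{refl}\,a)\equiv f\,a$.
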